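# Recursive trees in a random environment: a proof from the law of large numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borovkov and Vatutin proved that, in a recursive tree whose vertex weights are exponentials of a centred random walk, the depth of vertex $n$ divided by $\sqrt n$ converges in law to a multiple of the maximum of Brownian motion. Their proof rests on an ergodic theorem for a Markov chain with an infinite invariant measure. We replace that theorem by a one-line inequality and the strong law of large numbers for i.i.d. variables. We obtain the same constant and need only a finite variance. The same inequality gives a short proof of their asymptotic formula for the mean outdegrees.

## 1. Introduction

Let $\theta,\theta_1,\theta_2,\dots$ be i.i.d. real random variables. Put $S_0=0$, $S_n=\theta_1+\dots+\theta_n$, $L_n=\min_{0\le j\le n}S_j$, and

$$
w_j=e^{-S_j},\qquad W_j=w_0+\dots+w_j,\qquad p_j=w_j/W_j .
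$$

The tree has root $0$. Given the weights, each vertex $n\ge1$ independently chooses a parent $j<n$ with probability $w_j/W_{n-1}$. Let $D_n$ be the distance from $n$ to the root.

In all our results the walk oscillates, that is, $\limsup S_n=\infty$ and $\liminf S_n=-\infty$ a.s. Its strict descending ladder epochs

$$
\gamma_0=0,\qquad \gamma_{k+1}=\min\{n>\gamma_k:S_n<S_{\gamma_k}\}
$$

are then finite, and they cut the increments into i.i.d. pieces. Write $\gamma=\gamma_1$.

If $\mathbf E\theta=0$ and $0<\mathbf E\theta^2<\infty$, the walk oscillates and $h:=\mathbf E(-S_\gamma)$ is finite [8, XII.2 and XVIII.5]. The constant in the main theorem is then defined through the recursion

$$
X_0^x=x>0,\qquad X_n^x=e^{\theta_n}X_{n-1}^x+1 .
$$

Let $m_\gamma$ be the unique invariant probability law of the chain $(X^x_{\gamma_k})_{k\ge0}$. We reprove its existence and uniqueness below. Set

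$$
m(f)=\frac1h\int \mathbf E\sum_{j=0}^{\gamma-1}f(X_j^x)\,m_\gamma(dx),
\qquad c=\int_0^\infty\frac{m(dy)}{y}.
$$

**Theorem 1.** *Suppose that $\mathbf E\theta=0$ and $0<\sigma^2=\mathbf E\theta^2<\infty$. Then $0<c<\infty$, and $|L_n|^{-1}\sum_{j=1}^np_j\to c$ a.s. Moreover, with $B$ a standard Brownian motion,*

$$
\frac1{\sqrt n}\sum_{j=1}^np_j\xrightarrow{d}c\sigma\max_{0\le t\le1}B(t),
\qquad
\frac{D_n}{\sqrt n}\xrightarrow{d}c\sigma\max_{0\le t\le1}B(t).
$$

### Previous work

Theorem 1 is the main theorem of Borovkov and Vatutin [4, Theorem 3 and Corollary 4]. They assume in addition that $\mathbf E|\theta|^{2+\delta}<\infty$ for some $\delta>0$.

Their proof takes an ergodic theorem from the proof of Theorem 4.1 of Babillot, Bougerol and Elie [2]. It says that $|L_n|^{-1}\sum_{j\le n}f(X_j^x)\to m(f)$ a.s., for $f\in L^1(m)$ and $m_\gamma$-almost every $x$. They apply it to truncations of $1/y$ to show that $1/y\in L^1(m)$. They then apply it to $1/y$ itself and transfer the conclusion to the starting point $x=1$.

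They also find the asymptotics of the mean outdegrees under Spitzer's condition [4, Theorems 4 and 5]. That is a separate and longer argument. It uses walks conditioned to keep their sign, estimates localising the minimum of the walk, and lemmas from the theory of branching processes in random environment, including lemmas of [1]. I know of no simpler proof of either result in the literature.

### What is new

- Section 2 proves Theorem 1 in full, without any ergodic theorem and without the extra moment. Cutting the environment into blocks makes $\sum p_j$ a sum of i.i.d. terms, up to i.i.d. errors whose mean is bounded independently of the block size. The only limit theorems needed are the strong law and the Erdős–Kac theorem [7], which gives $|L_n|/\sqrt n\xrightarrow{d}\sigma\max_{[0,1]}B$.
- Section 3 takes expectations in the same inequality and derives the outdegree asymptotics, without conditioned walks or localisation estimates.
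- Section 4 extends the depth theorem to every walk satisfying Spitzer's condition.

Studying the recursion $X_n$ at ladder epochs is an idea found in [6, 2]. Cutting into long blocks is the standard first step of subadditive ergodic theory [9]. The order reversal in (5) is standard for perpetuities [11]. The Bernoulli representation of $D_n$ comes from [5, 4], and we include its proof.

## 2. Proof of Theorem 1

Steps 1–3 use only that the walk oscillates.

### Step 1. The cost of forgetting the past

For any positive sequence with $w_0=1$ and any $z\ge0$,

$$
0\le\sum_{j=0}^{n-1}\Big(\frac{w_j}{W_j}-\frac{w_j}{z+W_j}\Big)\le z\sum_{j=0}^{n-1}\frac{w_j}{W_j^2}\le 2z, \tag{1}
$$

because $w_j/W_j^2\le 1/W_{j-1}-1/W_j$ for $j\ge1$.

For integers $0\le a\le b$, put

$$
A(a,b)=\sum_{a\le j<b}\frac{w_j}{w_a+\dots+w_j},\qquad
z(a,b)=\sum_{a\le j<b}\frac{w_j}{w_b}.
$$

Write $A_n=A(0,n)=p_0+\dots+p_{n-1}$. Applying (1) to the sequence $(w_{b+j}/w_b)_{j\ge0}$ with $z=z(a,b)$ gives, for $a\le b\le d$,

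$$
A(a,b)-2z(a,b)\le A(a,d)-A(b,d)\le A(a,b). \tag{2}
$$

### Step 2. At ladder epochs the cost has bounded mean

The pairs

$$
V_k=\sum_{\gamma_{k-1}\le j<\gamma_k}\frac{w_j}{w_{\gamma_{k-1}}},\qquad
R_k=\frac{w_{\gamma_{k-1}}}{w_{\gamma_k}}\in(0,1),\qquad k\ge1,
$$

are i.i.d.

Reversing the first $j$ increments preserves $S_j$. It turns the event $\{\gamma>j\}$ into $\{S_j\ge S_i\text{ for all }i\le j\}$, the event that $j$ is a weak ascending ladder epoch. Hence, with $\tau=\min\{j\ge1:S_j\ge0\}$, for every $s>0$,

$$
\mathbf E\sum_{j=0}^{\gamma-1}w_j^s=\sum_{k\ge0}\big(\mathbf Ee^{-sS_\tau}\big)^k<\infty. \tag{3}
$$

The series converges because $S_\tau\ge0$, with strict inequality when $\theta_1>0$. In particular $\mathbf EV_1<\infty$, so

$$
Z:=\sum_{k\ge1}R_1\cdots R_kV_k
\quad\text{satisfies}\quad
\mathbf EZ\le \sum_{k\ge1}(\mathbf ER_1)^{k-1}\,\mathbf EV_1<\infty. \tag{4}
$$

Reversing the order of the first $r$ pairs gives

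$$
z(0,\gamma_r)=\sum_{k=1}^rV_kR_k\cdots R_r
\ \overset{d}{=}\ \sum_{k=1}^rR_1\cdots R_kV_k. \tag{5}
$$

Thus $\mathbf Ez(0,\gamma_r)\le\mathbf EZ$ for every $r$.

### Step 3. The strong law

Fix $r\ge1$ and set

$$
t_i=\gamma_{ir},\qquad T_i=A(t_{i-1},t_i),\qquad z_i=z(t_{i-1},t_i).
$$

The pair $(T_i,z_i)$ depends only on the increments between $t_{i-1}$ and $t_i$, so these pairs are i.i.d. The mean $a_r:=\mathbf ET_1$ is finite, since $T_1\le V_1+\dots+V_r$. Summing (2) with $(a,b,d)=(t_{i-1},t_i,t_k)$ over $1\le i\le k$ gives

$$
\sum_{i=1}^k(T_i-2z_i)\le A_{t_k}\le\sum_{i=1}^kT_i .
$$

Let $K_n=\#\{k\ge0:\gamma_k<n\}$ and $\nu=\min\{i:t_i\ge n\}=\lceil K_n/r\rceil$. Since $A_n$ increases with $n$,

$$
\sum_{i=1}^{\nu-1}(T_i-2z_i)\le A_n\le\sum_{i=1}^{\nu}T_i. \tag{6}
$$

As $K_n\to\infty$, the strong law gives, almost surely,

$$
\frac{a_r-2\mathbf EZ}{r}\le\liminf_{n}\frac{A_n}{K_n}\le\limsup_n\frac{A_n}{K_n}\le\frac{a_r}{r}.
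$$

This holds for every $r$, and the outer terms differ by $2\mathbf EZ/r$. Therefore $\kappa:=\lim_r a_r/r$ exists and is finite, and

$$
A_n/K_n\to\kappa\quad\text{a.s.} \tag{7}
$$

### Step 4. The constant

By induction, $X_j^x=(x-1+W_j)/w_j$. In particular,

$$
X^x_{\gamma_r}=1+z(0,\gamma_r)+(x-1)R_1\cdots R_r .
$$

By (5), this converges in law to $1+Z$ for every $x$. If $Z'$ is a copy of $Z$ independent of the walk, then

$$
X_\gamma^{1+Z'}=1+R_1(V_1+Z')\overset d=1+Z .
$$

So the law of $1+Z$ is the unique invariant law $m_\gamma$.

Start the recursion at $1+Z'$. At each ladder epoch its value has law $m_\gamma$ and is independent of the later increments. By the definition of $c$,

$$
\mathbf E\sum_{j=0}^{\gamma_r-1}\frac{w_j}{Z'+W_j}
=\mathbf E\sum_{j=0}^{\gamma_r-1}\frac1{X_j^{1+Z'}}=rhc .
$$

Now (1) gives $rhc\le a_r\le rhc+2\mathbf EZ$. Hence $c<\infty$ and $\kappa=hc$. The definition of $c$ shows that $c>0$.

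### Step 5. Conclusion

We have $L_n=S_{\gamma_k}$ for $k=K_{n+1}-1$. The strong law for the ladder heights gives $|L_n|/K_{n+1}\to h$ a.s. By (7),

$$
\frac1{|L_n|}\sum_{j=1}^np_j=\frac{A_{n+1}-1}{|L_n|}\to\frac\kappa h=c\quad\text{a.s.}
$$

The Erdős–Kac theorem now gives the first limit law.

For the second, let $g_n(x)=\mathbf E[x^{D_n}\mid w]$. Conditioning on the parent of $n+1$ gives $W_ng_{n+1}=x\sum_{j\le n}w_jg_j$. Subtracting consecutive identities yields

$$
g_{n+1}=(1-p_n+p_nx)\,g_n,\qquad g_0=1.
$$

So, given the weights, $D_n$ has the law of a sum of independent Bernoulli variables with means $p_0,\dots,p_{n-1}$. Its conditional mean is $A_n$, and its conditional variance is at most $A_n$. Since $A_n\to\infty$ a.s., Chebyshev's inequality gives

$$
D_n/A_n\to1\quad\text{in probability}. \tag{8}
$$

This proves Theorem 1. ∎

## 3. Mean outdegrees

We now drop all moment assumptions and assume Spitzer's condition:

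$$
\frac1n\sum_{k=1}^n\mathbf P(S_k>0)\to\rho\in(0,1). \tag{S}
$$

Let $N_n(j)$ be the number of children of $j$ among $1,\dots,n$. Put $u_0=v_0=1$ and

$$
u_n=\mathbf P(S_1<0,\dots,S_n<0),\qquad v_n=\mathbf P(S_1\ge0,\dots,S_n\ge0).
$$

**Theorem 2.** *Under (S),*

$$
\mathbf EN_n(j)\sim\rho^{-1}(n-j)\,u_j\,v_{n-j}\qquad\text{as }\min(j,n-j)\to\infty. \tag{9}
$$

*For fixed $j$ there are constants $c_j,d_j\in(0,\infty)$ such that, as $n\to\infty$,*

$$
\mathbf EN_n(j)\sim c_j\rho^{-1}nv_n\quad(j\ge0),\qquad
\mathbf EN_n(n-j)\sim d_ju_n\quad(j\ge1). \tag{10}
$$

Formula (9) is exactly Theorem 5 of [4]. Formula (10) gives the asymptotics of their Theorem 4. We obtain $c_j$ and $d_j$ in a different form and do not rederive their expressions through conditioned walks.

Besides Wald's identity, we use two textbook facts.

**(a)** Under (S) the walk oscillates, and $u_n$ and $v_n$ are regularly varying with indices $-\rho$ and $\rho-1$ respectively [3, §8.9].

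**(b)** Let $b_n$ be positive and nonincreasing, $0<\alpha<1$, and $\ell$ slowly varying. Then $b_n\sim n^{-\alpha}\ell(n)$ if and only if $\sum_{j<n}b_j\sim n^{1-\alpha}\ell(n)/(1-\alpha)$. This is Karamata's theorem together with the monotone density theorem [3, §§1.5–1.7].

Put $q_n=1/W_n$. Asymptotics like those in the next lemma are known by other methods [10, 1, 12]. Here they follow from (6).

**Lemma 3.** *Assume (S). For each integer $s\ge1$, the sequences $\mathbf Ep_n^s/u_n$ and $\mathbf Eq_n^s/v_n$ have finite positive limits. For $s=1/3$ they are bounded.*

*Proof.* Reversing the increments shows that $u_j$ is the probability that $j$ is one of the $\gamma_k$. Hence

$$
U_n:=\mathbf EK_n=\sum_{j<n}u_j\sim \frac{nu_n}{1-\rho}\to\infty .
$$

The same reversal gives $1/p_n\overset d=\sum_{i=0}^ne^{S_i}$, so $\mathbf Ep_n^s$ is nonincreasing in $n$.

Let $s\ge1$, and raise each summand in the definition of $A(a,b)$ to the power $s$. Keep the notation $A_n$, $T_i$, $a_r$ for the modified quantities. On $[0,1]$ the function $x^s$ is increasing, $s$-Lipschitz and at most $x$. Thus $a_r<\infty$, and (2) and (6) hold with $2s$ in place of $2$.

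The index $\nu$ is a bounded stopping time for the sequence of blocks, and $\mathbf E\nu\sim U_n/r$. Wald's identity applied to (6) gives

$$
(a_r-2s\,\mathbf EZ)\,\mathbf E\nu-\mathbf ET_\nu\le\mathbf EA_n\le a_r\,\mathbf E\nu .
$$

For each $M>0$ we have $T_\nu\le M+\sum_{i\le\nu}(T_i-M)^+$, so

$$
\mathbf ET_\nu\le M+\mathbf E\nu\;\mathbf E(T_1-M)^+ .
$$

It follows that $\mathbf ET_\nu=o(\mathbf E\nu)$. Letting $n\to\infty$ and then $r\to\infty$, as in Step 3, we get

$$
\frac1{U_n}\sum_{j<n}\mathbf Ep_j^s\to\kappa_s:=\lim_r\frac{a_r}r<\infty .
$$

Since $1/p_{\gamma_k}=1+z(0,\gamma_k)$, Jensen's inequality gives $a_r\ge r(1+\mathbf EZ)^{-s}$. So $\kappa_s>0$, and (b) yields $\mathbf Ep_n^s\sim\kappa_su_n$.

For $s=1/3$, use $p_j\le w_j/w_{\gamma_{k-1}}$ when $\gamma_{k-1}\le j<\gamma_k$. Monotonicity, Wald's identity and (3) give

$$
n\,\mathbf Ep_n^{1/3}\le\sum_{j<n}\mathbf Ep_j^{1/3}\le U_n\,\mathbf E\sum_{j<\gamma}w_j^{1/3}=O(nu_n).
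$$

Finally, $q_n$ has the law of the variable $p_n$ built from the walk $-S$. Apply the argument above to $-S$, cutting at its *weak* descending ladder epochs. The probability that $j$ is such an epoch is $v_j$. The expectation in (3) stays finite, because the first weak epoch comes no later than the first strict one. We still have $R_k\le1$ and $\mathbf ER_1<1$, which is all that (4) needs. The rest is unchanged. ∎

*Proof of Theorem 2.* We have $W_{j+l}/w_j=1/p_j+1/q-1$, where $q=w_j/(w_j+\dots+w_{j+l})$. The variable $q$ is independent of $p_j$ and has the law of $q_l$. For $x,y\in(0,1]$,

$$
\frac1{1/x+1/y-1}=\frac{xy}{1-(1-x)(1-y)}=\sum_{k\ge0}f_k(x)f_k(y),
$$

where $f_k(x)=x(1-x)^k$. Consequently

$$
\mathbf E\frac{w_j}{W_{j+l}}=u_jv_l\,C(j,l),\qquad
C(j,l):=\sum_{k\ge0}\frac{\mathbf Ef_k(p_j)}{u_j}\cdot\frac{\mathbf Ef_k(q_l)}{v_l}. \tag{11}
$$

Each $f_k$ is a polynomial without constant term. By Lemma 3, the two factors in the $k$th term converge as $j\to\infty$ and $l\to\infty$ respectively. Also

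$$
0\le f_k(x)\le\min\{x,(k+1)^{-1}\}\le x^{1/3}(k+1)^{-2/3},
$$

so by Lemma 3 the $k$th term is $O((k+1)^{-4/3})$, uniformly in $j$ and $l$. Thus $C$ extends to a continuous function on the compact space $\{0,1,\dots,\infty\}^2$. The term $k=0$ shows that this function is positive.

To find $C(\infty,\infty)$, observe that

$$
\sum_{j=0}^nu_jv_{n-j}\,C(j,n-j)=1=\sum_{j=0}^nu_jv_{n-j}.
$$

The left equality follows from (11) and $\sum_{j\le n}w_j/W_n=1$. The right one holds because $u_jv_{n-j}$ is the probability that $S_0,\dots,S_n$ first attains its minimum at $j$. For fixed $J$, the terms with $\min(j,n-j)\le J$ tend to zero, since $u_n,v_n\to0$. On the remaining terms, $C$ is uniformly close to $C(\infty,\infty)$ when $J$ is large. Hence $C(\infty,\infty)=1$.

By the attachment rule and (11),

$$
\mathbf EN_n(j)=u_j\sum_{l=0}^{n-j-1}v_l\,C(j,l).
$$

Since $\sum_{l<k}v_l\sim kv_k/\rho\to\infty$ and $C$ is bounded, this gives (9). It also gives the first relation in (10), with $c_j=u_jC(j,\infty)$. Replacing $j$ by $n-j$ and using $u_{n-j}\sim u_n$ gives the second, with $d_j=\sum_{l<j}v_lC(\infty,l)$. ∎

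## 4. The depth under Spitzer's condition

**Corollary 4.** *Assume (S), and put $\alpha=1-\rho$. Then $0<\kappa<\infty$ and $\mathbf ED_n\sim\kappa nu_n/\alpha$. Moreover, $D_n/\mathbf ED_n$ converges in distribution to the Mittag-Leffler law with moments $k!\,\Gamma(1+\alpha)^k/\Gamma(1+k\alpha)$, $k\ge1$.*

*Proof.* The proof of Lemma 3 with $s=1$ gives $\kappa=\kappa_1>0$ and $\mathbf ED_n=\mathbf EA_n\sim\kappa\,\mathbf EK_n\sim\kappa nu_n/\alpha$. Relation (7) holds for every oscillating walk, and (8) needs only $A_n\to\infty$. So $D_n/K_n\to\kappa$ in probability.

The variable $K_n$ counts renewals whose waiting times have tail $\mathbf P(\gamma>n)=v_n$, regularly varying with index $-\alpha$. By the classical limit theorem for such renewal processes, $K_n/\mathbf EK_n$ converges in distribution to the stated law [8, XI.5 and XIV.3; 3, §8.11]. ∎

## References

1. V. I. Afanasyev, J. Geiger, G. Kersting and V. A. Vatutin, Criticality for branching processes in random environment, *Ann. Probab.* 33 (2005), 645–673.
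2. M. Babillot, P. Bougerol and L. Elie, The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case, *Ann. Probab.* 25 (1997), 478–493.
3. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
4. K. A. Borovkov and V. A. Vatutin, On the asymptotic behaviour of random recursive trees in random environments, *Adv. Appl. Probab.* 38 (2006), 1047–1070. Theorem numbers refer to arXiv:math/0608211.
5. L. Devroye, Applications of the theory of records in the study of random trees, *Acta Inform.* 26 (1988), 123–130.
6. L. Elie, Comportement asymptotique du noyau potentiel sur les groupes de Lie, *Ann. Sci. École Norm. Sup.* 15 (1982), 257–364.
7. P. Erdős and M. Kac, On certain limit theorems of the theory of probability, *Bull. Amer. Math. Soc.* 52 (1946), 292–302.
8. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
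9. J. F. C. Kingman, The ergodic theory of subadditive stochastic processes, *J. Roy. Statist. Soc. Ser. B* 30 (1968), 499–510.
10. M. V. Kozlov, On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment, *Theory Probab. Appl.* 21 (1976), 791–804.
11. W. Vervaat, On a stochastic difference equation and a representation of non-negative infinitely divisible random variables, *Adv. Appl. Probab.* 11 (1979), 750–783.
12. W. Xu, Asymptotics for exponential functionals of random walks, arXiv:2201.02975.
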